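# An elementary proof of Nguyen's density criterion in $\mathcal H^{\rm hyp}(4)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that every translation surface in $\mathcal H^{\rm hyp}(4)$ is a chain of five parallelograms, and gave a condition on the chain that forces the $\mathrm{SL}(2,\mathbb R)$-orbit to be dense. The known proofs of density use Ratner's theorem or the theorem of Eskin–Mirzakhani–Mohammadi. We give a short proof whose only dynamical input is Kronecker's theorem on linear flows on a torus. We also obtain the decomposition from a single flip in a triangulation.

## 1. Introduction

Let $\mathcal H=\mathcal H^{\rm hyp}(4)$ be the space of hyperelliptic translation surfaces of genus three with one singular point, and let $\mathcal H_1$ be its area-one locus. A cylinder is *simple* if each of its boundary components is a single saddle connection. We reprove Theorems 1.1 and 1.2 of Nguyen [Ng].

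**Theorem A.** *Every $X\in\mathcal H$ has four pairs of homologous saddle connections $\delta_1^\pm,\dots,\delta_4^\pm$ such that $\delta_1^\pm$ bound a simple cylinder, $\delta_4^\pm$ bound a simple cylinder, and $\delta_k^\pm,\delta_{k+1}^\pm$ bound a parallelogram for $k=1,2,3$. The pieces are glued as in the picture in §2.*

The pair $\delta_3^\pm$ cuts off a slit torus. Let $\Lambda\subset\mathbb R^2$ be its period lattice.

**Theorem B.** *Let $X\in\mathcal H_1$ be decomposed as in Theorem A. Suppose that $\delta_1^\pm$ and $\delta_3^\pm$ are parallel, and that no nonzero vector of $\Lambda$ is parallel to them. Then $\mathrm{SL}(2,\mathbb R)X$ is dense in $\mathcal H_1$.*

### Previous proofs

Nguyen proves Theorem B by applying Ratner's theorem in $\mathbb R^2\times\mathrm{SL}(2,\mathbb R)$ and going through the possible intermediate subgroups. He then makes several changes of splitting and uses the cylinder diagrams of $\mathcal H(2)$. Commensurable moduli need a separate argument.

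The quickest deduction available today is from the stronger theorem of Nguyen and Wright [NW] that every orbit in $\mathcal H_1$ is closed or dense, combined with the Veech dichotomy. That theorem, and Apisa's extension to higher genus [Ap], rest on the work of Eskin, Mirzakhani and Mohammadi [EM, EMM] and on Wright's cylinder deformation theorem [Wr].

Nguyen proves Theorem A by removing simple cylinders one at a time, with a case analysis in four smaller strata. Nguyen, Pan and Su [NPS, Proposition 6.1] extended his key lemma to all hyperelliptic components; see also [AMPS].

### What is new

The theorems are Nguyen's; the contribution is the proofs. They use no rigidity theorem, no ergodic theory and no list of cylinder diagrams. To my knowledge this is the first such proof of Theorem B. The main new step is Lemma 4, an explicit approximation that moves area between neighbouring parallelograms. The induction in Lemma 5 and the one-flip proof of Theorem A also appear to be new.

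Several ideas are borrowed. The plan of shearing a splitting and then changing direction comes from McMullen [Mc] and from [Ng]. The passage from horizontal to vertical cylinders and the use of square-tiled surfaces come from [Ng], whose Lemma 5.2 is a precursor of our Lemma 4. Lemma 1 is standard [SW, Wr]. Trees encoding hyperelliptic surfaces appear in [DU, Li].

### Background used

Apart from basic definitions, we use three standard facts.

* Any family of saddle connections with disjoint interiors extends to a triangulation by saddle connections (see [Vo]).
* A surface with rational periods is square-tiled. Hence in each rational direction it is a union of cylinders with rational moduli. (The modulus is height/circumference, or equivalently area/circumference$^2$.)
* *Kronecker's theorem.* For $m\in\mathbb R^r$, the closure of $\mathbb Rm$ in $\mathbb R^r/\mathbb Z^r$ contains every $\theta$ such that $n\cdot\theta=0$ for all $n\in\mathbb Z^r$ with $n\cdot m=0$.

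## 2. Staircases

Write $(x,y)\wedge(x',y')=xy'-yx'$. For $e=(e_0,\dots,e_5)\in(\mathbb R^2)^6$ put

$$p(e)=(p_1,\dots,p_5)=(e_1\wedge e_0,\ e_1\wedge e_2,\ e_3\wedge e_2,\ e_3\wedge e_4,\ e_5\wedge e_4).$$

Call $e$ *admissible* if all $p_k>0$. In that case let $P_k$ be the parallelogram with sides $e_{k-1},e_k$, which has area $p_k$. Arrange the five parallelograms schematically as follows.

```
          e1    e3    e5
        +-----+
   e0   | P1  |
        +-----+-----+
   e2   | P2  | P3  |
        +-----+-----+-----+
   e4         | P4  | P5  |
              +-----+-----+
```

Glue by translations the adjacent sides, the two ends of each row, and the two ends of each column. The result is the *staircase* $S(e)$.

All vertices become one point, of angle $10\pi$. The half-turns of the $P_k$ define an involution with eight fixed points: the vertex, the five centres, and the midpoints of the sides $e_0$ and $e_5$. So $S(e)\in\mathcal H$. The map $S$ is continuous and $\mathrm{GL}^+(2,\mathbb R)$-equivariant.

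For $1\le k\le4$, the sides $e_k$ give two saddle connections $\delta_k^\pm$. They are homologous because they bound $P_1\cup\dots\cup P_k$. This is the configuration of Theorem A. Conversely, that configuration becomes a staircase when each of its two simple cylinders is cut along a crossing saddle connection. So **Theorem A says that every surface in $\mathcal H$ is a staircase.**

Set $e_{-1}=e_6=0$ and $p_0=p_6=0$. Let $A_k$ be the row or column labelled $e_k$ in the picture. Thus the rows are $A_0,A_2,A_4$ and the columns are $A_1,A_3,A_5$. Each $A_k$ is an annulus of area $p_k+p_{k+1}$, and its core curve has period

$$c_k=c_k(e)=e_{k-1}+e_{k+1}.$$

If $e_{k-1}\parallel e_{k+1}$, which is automatic for $k=0,5$, then $A_k$ is a cylinder. Twisting this cylinder by a fraction $\theta$ of its circumference replaces $e_k$ by $e_k+\theta c_k$.

The following changes of $e$ do not change $S(e)$, provided the new tuple is admissible.

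**(R1) Dehn twist.** *Replace $e_k$ by $e_k+nc_k$, with $n\in\mathbb Z$.* The universal cover of $A_k$ is the region between a $c_k$-periodic broken line $\ell$ and its translate $\ell+e_k$. Neither line changes.

**(R2) Change of basis.** *Replace $e_4,e_5$ by any pair that gives the same lattice*
$$\Lambda(e)=\mathbb Ze_4+\mathbb Z(e_3+e_5).$$
Indeed, $P_4\cup P_5$ is the torus $\mathbb R^2/\Lambda(e)$ slit along $e_3$. This is the torus of Theorem B.

**(R3) Reversal.** *Replace $e$ by $(-e_5,e_4,-e_3,e_2,-e_1,e_0)$.* This lists the same parallelograms backwards, and exchanges rows with columns.

## 3. Proof of Theorem A

Let $\tau$ be the hyperelliptic involution of $X$. It has derivative $-\mathrm{Id}$, and it fixes the singular point and seven regular points.

**An invariant triangulation.** Take a maximal $\tau$-invariant family of saddle connections with disjoint interiors. If it were not a triangulation, some further saddle connection $\sigma$ would cross none of its members. Since $\tau\sigma$ is parallel to $\sigma$, these two do not cross each other, and we could add both. So the family is a triangulation. The total angle is $10\pi$, so it has 10 triangles and 15 edges.

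No triangle is centrally symmetric, so $\tau$ preserves no triangle. The seven regular fixed points are therefore the midpoints of the invariant edges, and the other eight edges form four pairs $\{\sigma,\tau\sigma\}$.

Form a graph whose nodes are the five pairs of triangles $\{\Delta,\tau\Delta\}$ and whose links are these four pairs of edges. Crossing an invariant edge leads from $\Delta$ to $\tau\Delta$, so the graph is connected because $X$ is. It has five nodes and four links, so it is a tree. The degree of $\{\Delta,\tau\Delta\}$ is the number of non-invariant sides of $\Delta$.

**If every triangle has an invariant side,** the tree is a path. Join each $\Delta$ to $\tau\Delta$ along an invariant side. This gives parallelograms $P_1,\dots,P_5$, numbered along the path, and $\tau$ exchanges the opposite sides of each. Every link glues two opposite sides of $P_k$ to two opposite sides of $P_{k+1}$. The two remaining sides of $P_1$ are invariant, so they are glued to each other, and likewise for $P_5$. Choosing the signs of the side vectors successively so that all $p_k>0$, we get $X=S(e)$.

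**Otherwise** some node $\{\Delta,\tau\Delta\}$ has degree three. In a tree with five nodes, such a node is unique and is adjacent to a leaf. The two triangles of the leaf form a simple cylinder $C$, attached to $\Delta$ along a side $AB$. Since $\tau$ acts on $C$ by a half-turn, every saddle connection crossing $C$ from one boundary to the other is invariant.

Draw $\Delta=OAB$ in the plane, and unroll $C$ as a strip on the other side of $AB$. On the far boundary of the strip, copies of the singular point are spaced $|AB|$ apart. The open cone from $O$ through $AB$ meets that boundary in an interval longer than $|AB|$, so it contains such a copy $Q$.

Retriangulate $C$ using $AQ$ and $BQ$. The quadrilateral $OAQB$ is strictly convex. Replace its diagonal $AB$ by $OQ$, and do the same in its image under $\tau$. The new triangulation is invariant, and every triangle now has an invariant side. The first case applies. ∎

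## 4. Proof of Theorem B

Let $X$ be as in Theorem B, and let $\mathcal M$ be the closure of $\mathrm{GL}^+(2,\mathbb R)X$ in $\mathcal H$. Rescaling to area one is continuous, so it suffices to prove $\mathcal M=\mathcal H$.

For $p\in\mathbb R_{>0}^5$ define the $\mathrm{SL}(2,\mathbb R)$-invariant sets

$$\begin{aligned}
\mathrm{Row}(p)&=\{S(e): p(e)=p,\ e_1\parallel e_3\parallel e_5\},\\
\mathrm{Col}(p)&=\{S(e): p(e)=p,\ e_0\parallel e_2\parallel e_4\}.
\end{aligned}$$

In the first set the three rows are parallel cylinders, and in the second the three columns are. We show that $\mathcal M$ contains one of these sets, then all of them, and then every staircase.

Write $u_t(x,y)=(x+ty,y)$.

**Lemma 1.** *Let $Y\in\mathcal M$ be a union of parallel cylinders. Suppose the modulus of one of them, $C$, is not a rational linear combination of the other moduli. Then every surface obtained from $Y$ by twisting $C$ lies in $\mathcal M$.*

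*Proof.* Rotate so that the cylinders are horizontal, and let $m\in\mathbb R^r$ be the vector of moduli. Twisting the cylinders defines a continuous map $\mathbb R^r/\mathbb Z^r\to\mathcal H$, which sends $tm$ to $u_tY$. Every integer relation $n\cdot m=0$ has coefficient zero at $C$. By Kronecker's theorem, the closure of $\mathbb Rm$ contains all twists of $C$ alone. ∎

### Step 1. Finding one set $\mathrm{Col}(q)$

We first shear the slit torus so that in the limit it is a horizontal cylinder.

**Lemma 2.** *Let $S(e)\in\mathcal M$, with $e_1$ horizontal and $e_3=(x,0)$, $x>0$. Let $a=p_4+p_5$ be the covolume of $\Lambda=\Lambda(e)$. Call a number $w>x$* reachable *if $u_{t_n}v_n\to(w,0)$ for some primitive vectors $v_n\in\Lambda$ and some $t_n\in\mathbb R$.*

1. *Some $w$ is reachable. If $\Lambda$ has no nonzero horizontal vector, every $w>x$ is reachable.*
2. *If $w$ is reachable, then for some $s\in\mathbb R$,*
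$$S\big(e_0,e_1,e_2,e_3,(s,a/w),(w-x,0)\big)\in\mathcal M.$$

*Proof.* (1) Suppose $\Lambda$ has a primitive vector $(w,0)$ with $w>0$. Then $(w,0)\wedge e_4$ is a positive integer multiple of $a$, while $(x,0)\wedge e_4=p_4<a$. So $w>x$, and $w$ is reachable.

Otherwise the second coordinates of the vectors of $\Lambda$ form a subgroup of $\mathbb R$ of rank two, which is not discrete. So there are $v_n\in\Lambda$ whose second coordinates are nonzero and tend to $0$. Dividing by integers, we may take them primitive. Choose $t_n$ so that $u_{t_n}v_n$ has first coordinate $w$.

(2) Put $v_n'=u_{t_n}v_n$, and complete it to a basis $v_n',f_n$ of $u_{t_n}\Lambda$ with $v_n'\wedge f_n=a$. Subtracting multiples of $v'_n$, we make the first coordinate of $f_n$ bounded. Its second coordinate then tends to $a/w$.

Let $m_0,m_2$ be the moduli of the horizontal cylinders $A_0,A_2$. Pass to a subsequence along which $f_n\to f$ and $t_nm_k\to\theta_k$ modulo $1$, for $k=0,2$. For large $n$, (R2) lets us describe $u_{t_n}S(e)$ using $f_n$ and $v'_n-e_3$ as the last two vectors. This is admissible because the last two areas tend to $xa/w>0$ and $(w-x)a/w>0$. Using (R1) in $A_0$ and $A_2$, we get

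$$u_{t_n}S(e)\longrightarrow Y=S\big(e_0+\theta_0c_0,\ e_1,\ e_2+\theta_2c_2,\ e_3,\ f,\ (w-x,0)\big).$$

So $Y\in\mathcal M$. The three rows of $Y$ are horizontal cylinders, and $u_{-t_n}$ only twists them. In a subsequential limit of $u_{-t_n}Y$ the twists $\theta_0,\theta_2$ are cancelled. That limit is the required surface. ∎

**Lemma 3.** *$\mathrm{Col}(q)\subset\mathcal M$ for some $q$.*

*Proof.* Write $X=S(e)$. After applying an element of $\mathrm{SL}(2,\mathbb R)$, we have $e_3=(x,0)$ and $e_2=(0,y)$ with $x,y>0$. By hypothesis, Lemma 2 applies with every $w>x$.

In the resulting surface, $A_4$ has modulus $a/w^2$, while the moduli of $A_0$ and $A_2$ do not depend on $w$. For all but countably many $w$, Lemma 1 therefore lets us twist $A_4$ to make $s=0$:

$$X_w=S\big(e_0,\ e_1,\ (0,y),\ (x,0),\ (0,a/w),\ (w-x,0)\big)\in\mathcal M.$$

The columns $A_3$ and $A_5$ of $X_w$ are vertical cylinders. So, after reversal (R3) and a quarter turn, Lemma 2 applies to $X_w$. The slit torus is now $P_1\cup P_2$. It does not depend on $w$, so we can use one reachable value $w'$ for all $w$.

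Undoing the reversal and the turn, we obtain a staircase in $\mathcal M$ whose three columns are vertical cylinders. Their moduli are

$$\frac{p_1+p_2}{w'^2},\qquad \frac{xw}{yw+a},\qquad \frac{w(w-x)}{a}.$$

These rational functions of $w$ are linearly independent: the first is a nonzero constant, the second has a finite pole, and the third is a quadratic polynomial. Each nontrivial rational combination of them thus has finitely many zeros. So for all but countably many $w$, the three moduli are independent over $\mathbb Q$.

Fix such a $w$, and let $q$ be the area vector of this staircase. By Lemma 1, all twists of its columns lie in $\mathcal M$.

Every member of $\mathrm{Col}(q)$ is $\mathrm{SL}(2,\mathbb R)$-equivalent to one of these twists. Indeed, we can normalize $e_0$ to be the same vertical vector. The areas then determine $e_2,e_4$ and the first coordinates of $e_1,e_3,e_5$, so only the twists remain free. ∎

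### Step 2. Moving area

**Lemma 4.** *Suppose $p,q\in\mathbb R^5_{>0}$ give the same column areas, that is,*
$$p_1+p_2=q_1+q_2,\qquad p_3+p_4=q_3+q_4,\qquad p_5=q_5.$$
*Then $\mathrm{Col}(q)\subset\overline{\mathrm{Row}(p)}$. Likewise, if $p$ and $q$ give the same row areas, then $\mathrm{Row}(q)\subset\overline{\mathrm{Col}(p)}$.*

*Proof.* The second statement follows from the first by (R3). In this proof, $i\in\{0,2,4\}$ and $k\in\{1,3,5\}$.

Let $S(e)\in\mathrm{Col}(q)$. After a rotation,
$$e_i=(0,y_i),\qquad e_k=(x_k,s_k),\qquad c_k(e)=(0,L_k),$$
where $y_i>0$ and $L_k=y_{k-1}+y_{k+1}$, with $y_6=0$. The hypothesis says that $x_kL_k=p_k+p_{k+1}$.

Choose $z_0,\dots,z_5>0$ with $z_{j-1}z_j=p_j$ for $1\le j\le 5$. For large $N$ put $n_k=\lfloor Nz_k/L_k\rfloor$, and define $Y_4,Y_2,Y_0$ successively by
$$Y_{k-1}+Y_{k+1}=\frac{Nz_k-s_k}{n_k},\qquad Y_6=0.$$
As $N\to\infty$, the right side tends to $L_k$, so $Y_i\to y_i$. Now set

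$$f_k=(z_k,\ Nz_k),\qquad f_i=\Big(\frac{Y_i-z_i}{N},\ Y_i\Big).$$

The three vectors $f_k$ are parallel, and $f_k\wedge f_i=z_kz_i$. Hence $S(f)\in\mathrm{Row}(p)$.

Apply Dehn twists to the columns: put $g_i=f_i$ and $g_k=f_k-n_kc_k(f)$. Then $g_i\to e_i$, and so $c_k(f)\to(0,L_k)$. By the choice of the $Y_i$, the second coordinate of $g_k$ is exactly $s_k$. Its first coordinate tends to $x_k$, because
$$g_k\wedge c_k(f)=f_k\wedge c_k(f)=p_k+p_{k+1}=x_kL_k.$$

Thus $g\to e$, and in particular $g$ is admissible for large $N$. Different columns share no parallelogram, so (R1) applies to each in turn. It gives $S(f)=S(g)\to S(e)$. ∎

Taking $q=p$ shows that $\mathrm{Row}(p)\subset\mathcal M$ if and only if $\mathrm{Col}(p)\subset\mathcal M$. Call such a vector $p$ *good*.

Any two consecutive parallelograms form a row or a column. So by Lemma 4, a good vector stays good when we move area between two consecutive entries, keeping both positive. These moves are reversible. Working from left to right, they take any $p$ to $(\varepsilon,\varepsilon,\varepsilon,\varepsilon,\sum p_j-4\varepsilon)$, for every small $\varepsilon>0$. Hence they connect any two vectors with the same sum.

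By Lemma 3 some vector is good, and $\mathcal M$ is invariant under scaling. Therefore **every $p$ is good.**

### Step 3. Dropping the parallelism conditions

Consider the following sets of admissible tuples:

$$D_1=\{e_1\parallel e_3\parallel e_5\},\qquad D_2=\{e_2\parallel e_4\},\qquad D_3=\{e_3\parallel e_5\},\qquad D_4=\{\text{all admissible }e\}.$$

So $D_k$ is defined by requiring $e_k,e_{k+2},\dots$ to be parallel. Step 2 shows that $S(D_1)\subset\mathcal M$.

**Lemma 5.** *For $k=2,3,4$, if $S(D_{k-1})\subset\mathcal M$, then $S(D_k)\subset\mathcal M$.*

*Proof.* Rational tuples are dense in $D_k$, so it suffices to treat a rational $e\in D_k$. In the direction of $e_k$, the surface $S(e)$ is a union of cylinders with rational moduli. These include the $A_j$ with $j\in J=\{k+1,k+3\}\cap\{0,\dots,5\}$.

For $j\in J$, multiply $e_j$ by a number $\lambda_j$ close to $1$, chosen so that $1$ and the $\lambda_j$ are independent over $\mathbb Q$. Call the new tuple $e'$. This multiplies the modulus of $A_j$ by $\lambda_j$ and leaves the other cylinders unchanged. So each $A_j$ with $j\in J$ now satisfies the modulus condition of Lemma 1.

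Since $e_{k-1}$ is transverse to these cylinders, we can twist each of them until its vector $e'_j$ is parallel to $e_{k-1}$. Twisting preserves the areas $p_1,\dots,p_5$, so the resulting tuple lies in $D_{k-1}$, and its surface lies in $\mathcal M$. By Lemma 1 we can undo the twists within $\mathcal M$. Hence $S(e')\in\mathcal M$. Letting $\lambda_j\to1$ gives $S(e)\in\mathcal M$. ∎

Three applications of Lemma 5 show that $\mathcal M$ contains every staircase. By Theorem A, $\mathcal M=\mathcal H$. This proves Theorem B. ∎

**Remark.** Nguyen deduces from Theorem B that a surface in $\mathcal H_1$ made of three parallel cylinders with rationally independent moduli has dense orbit [Ng, Corollary 1.3]. His deduction invokes Ratner's theorem only for a linear flow on a three-dimensional torus, where Lemma 1 suffices. So that corollary and his explicit examples no longer depend on Ratner's theorem either.
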